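\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ind}{\mathbf{1}}

\title{The Critical Margin for Prior-Free Auctions\\ with Fixed Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with no prior sells a digital good in several markets and pays a cost that depends on which markets she opens. This is the generalized auction problem of Fiat, Goldberg, Hartline and Karlin (2002), which includes multicast pricing. Their mechanism earns a constant share of the benchmark profit when the \textit{margin}, the ratio of benchmark revenue to cost, is at least a constant above $4$. I determine the best possible share at every margin $\mu>1$. It is
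\[
\max\Big\{0,\ \frac{\mu-\lambda}{\lambda(\mu-1)}\Big\},
\]
where $\lambda\approx2.42$ is the optimal competitive ratio without costs. One truthful mechanism attains this share at all margins and for all cost functions. Below the critical margin $\lambda$, the best share is exponentially small in the number $m$ of markets. For fixed $m$ and margin $1+\varepsilon$ with $\varepsilon\to0$, it is asymptotic to $1/\ln(1/\varepsilon)$ if $m=1$ and of order $\varepsilon^{m-1}$ if $m\ge2$.
\end{abstract}

\newpage
\section{Introduction}

Prior-free auction design is best understood for a good that costs nothing to supply. An auction is compared, profile by profile, with the best uniform price that sells at least two units. \citet{GHKS04} show that no truthful auction can guarantee more than a fraction $1/\lambda$ of this revenue, where $\lambda\approx2.42$, and \citet{CGL14} show that this fraction can be guaranteed. Many digital goods, however, are costly to make available. A film must be dubbed before it can be sold in a country, and a broadcast must be carried over a network before anyone can subscribe. A guaranteed fraction of revenue then says little about profit, since that fraction may not cover the cost.

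In this paper, I study the model that \citet{FGHK02} introduced for such problems. Bidders are divided into markets. Opening a set $S$ of markets costs $c(S)$, where $c$ is an arbitrary known function, and supply in an open market is unlimited. The benchmark is the profit of a seller who knows all values, chooses which markets to open, and sets one price in each. In multicast pricing, the markets are the nodes of a tree and $c(S)$ is the cost of the edges that join $S$ to the root.

The difficulty of the problem depends on the \textit{margin}, which is the benchmark seller's revenue divided by her cost. The mechanism of \citet{FGHK02} earns in expectation at least a quarter of her revenue minus her whole cost. This guarantee is useful only at margins above $4$. Two questions remain: how large a margin is really needed, and how much profit can be secured at a given margin?

The main result answers both. The critical margin is $\lambda$. At any margin $\mu>\lambda$, the best share of the benchmark profit is exactly $(\mu-\lambda)/(\lambda(\mu-1))$. At any margin $\mu\le\lambda$, no positive share can be guaranteed uniformly in the number of markets. For example, the optimal share is about $12\%$ at margin $3$ and about $22\%$ at margin $4$. The earlier guarantee is zero in both cases.

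To see the obstacle, suppose that the seller runs a truthful auction and cancels it if the revenue does not cover the cost. Let the cost be $3/2$, and let each of two bidders be offered the other's bid as a price. At values $(2,1)$ the revenue is $1$ and the sale is cancelled. If the first bidder bids $1$ instead, the revenue is $2$ and he buys at price $1$. Cancellation has destroyed truthfulness. \citet{FGHK02} therefore work with \textit{cancellable} auctions, for which such deviations cannot occur. The optimal auction of \citet{CGL14} comes with no such property.

I avoid this restriction with a \textit{gated auction}. It decides which markets to open using the revenue that each local auction \textit{guarantees} at the submitted bids, and it ignores the revenue that is realized. The guarantee is nondecreasing in every bid, even when the revenue is not. A bidder thus faces two thresholds, one for opening his market and one for winning in it, and he pays the larger. The gate can only raise the prices in an open market, so each local guarantee carries over without loss.

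The matching impossibility result uses many markets behind one costly link. Values are independent draws from a truncated equal-revenue distribution. Per bidder, the benchmark revenue concentrates near $\lambda$, while virtual surplus concentrates near $1$. If the cost per bidder lies between these two numbers, the informed seller makes a large profit and every truthful mechanism makes almost none.

I also solve two special cases that lie below the critical margin. For a fixed margin in $(1,\lambda)$, the best share decays exponentially in the number of markets. For a fixed number of markets, I find the rate at which it vanishes as the margin approaches $1$. In particular, some margin is necessary even for one market with two bidders.

Profit is measured in expectation over the mechanism's coins. The gated auction has nonnegative expected profit at every profile. Unlike the mechanism of \citet{FGHK02}, it may run a deficit for some coin outcomes. Section~\ref{s:deficit} discusses this difference.

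Section~\ref{s:model} sets up the problem and Section~\ref{s:method} collects the tools. Section~\ref{s:main} proves the main theorem. Section~\ref{s:special} treats the two special cases, and Sections~\ref{s:discussion} and~\ref{s:conclusion} contain variants and open questions.

\subsection{Related Work}

The closest paper is \citet{FGHK02}, which supplies the model, the benchmark and the guarantee with constant $4$. For auctions without costs (see \citealp{GHKSW06}), the constant was reduced to $3.39$ by \citet{GH03}, to $3.25$ by \citet{HM05}, to $3.12$ by \citet{II10}, and finally to $\lambda$ by \citet{CGL14}. I am not aware of a published improvement for generalized auctions. I use the auction of \citet{CGL14} as a black box. The lower bound of \citet{GHKS04} shows that the share cannot exceed $1/\lambda$, but it does not show that any margin is needed. The new contributions are the lossless passage from costless auctions to arbitrary costs, and the tight bounds as a function of the margin.

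Building truthful mechanisms from monotone components is a standard technique; see \citet{MN08}. \citet{AH06} compose a selection stage with a digital-goods auction, and they require that a selected bidder cannot change the selection without losing. The gate used here has this property. \citet{FPS01} study multicast pricing with budget balance or efficiency as the goal.

The impossibility argument for many markets combines the equal-revenue calculation of \citet{GHKS04} with the large-numbers reasoning that \citet{Rob89} and \citet{MP90} apply to public decisions. The random target in Section~\ref{s:few} has the log-uniform form found in robust monopoly pricing \citep{BS08,EM10}. The matching bound there makes the values within each market move together. \citet{Car17} and, with equal-revenue marginals, \citet{Zha22} use comonotonic values in a similar way to reduce the dimension of a screening problem. In those papers the comonotonic values belong to one buyer. Here they belong to different bidders, so the proof must also control profiles at which their bids disagree.

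\section{Model}\label{s:model}

A \textit{problem} consists of $m$ disjoint markets and a cost function. Market $j$ has $n_j\ge2$ bidders. Bidder $i$ wants one unit, has a private value $v_i\ge0$, and has quasilinear utility. I write $v$ for the whole profile and $v^j$ for the values in market $j$. The cost function $c:2^{\{1,\dots,m\}}\to[0,\infty]$ satisfies $c(\emptyset)=0$ and is otherwise unrestricted.

A \textit{mechanism} maps bids, possibly at random, to a set $S$ of open markets, a set of winners within the open markets, and nonnegative payments. Its \textit{profit} is the sum of the payments minus $c(S)$. All mechanisms are measurable. A \textit{digital-goods auction} is a mechanism for one market with zero cost.

A deterministic mechanism is \textit{truthful} if, for each bidder and all bids of the others, his set of winning bids is upward closed, he pays its infimum when he wins, and he pays nothing when he loses. This is the usual characterization of dominant-strategy mechanisms with voluntary participation. A \textit{universally truthful} mechanism is a lottery over deterministic truthful ones.

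The impossibility results apply to a larger class. Let $x_i(v)$ be bidder $i$'s probability of winning and $t_i(v)$ his expected payment. A mechanism is \textit{truthful in expectation} if, for all $i$, $v$ and $v_i'$,
\[
v_ix_i(v)-t_i(v)\ \ge\ \max\big\{0,\ v_ix_i(v_i',v_{-i})-t_i(v_i',v_{-i})\big\}.
\]
Every mechanism constructed in the proofs below is universally truthful, so the theorems hold under either notion.

Let $v^j_{(k)}$ be the $k$th highest value in market $j$. The benchmark revenue of market $j$ and the benchmark profit are
\[
F(v^j)=\max_{2\le k\le n_j}k\,v^j_{(k)},
\qquad
\OPT(v)=\max_{S}\Big\{\sum_{j\in S}F(v^j)-c(S)\Big\}.
\]
The restriction to $k\ge2$ is standard. Without it, no positive share can be guaranteed even when costs are zero \citep{GHKSW06}.

\begin{definition}
Let $\mu>1$. A profile $v$ \textit{has margin at least $\mu$} if some set $S$ attaining $\OPT(v)$ satisfies $\sum_{j\in S}F(v^j)\ge\mu\,c(S)$. A mechanism \textit{secures the share $\alpha\ge0$ at margin $\mu$} if its expected profit is at least $\alpha\,\OPT(v)$ at every such profile.
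\end{definition}

The quantities to be determined are
\[
g_m(\mu)=\inf_{\substack{\text{problems with}\\ m\text{ markets}}}\ \sup\{\alpha:\text{some mechanism secures $\alpha$ at margin $\mu$}\}
\]
and $g(\mu)=\inf_m g_m(\mu)$. The supremum is over mechanisms that are truthful in expectation. A mechanism may depend on the problem and on $\mu$, and no profit requirement is placed on it at other profiles.

\section{Methodology}\label{s:method}

I bound $g(\mu)$ from both sides. A mechanism gives a profit guarantee at every profile. A prior gives an upper bound on the expected profit of every mechanism. The two bounds meet as the number of markets grows.

The proofs use four known results. Define
\[
\lambda_n=1-\sum_{k=2}^n\Big(\frac{-1}{n}\Big)^{k-1}\frac{k}{k-1}\binom{n-1}{k-1}.
\]
This sequence starts at $\lambda_2=2$ and increases to a limit $\lambda\approx2.42$; in particular, $\lambda<5/2$.

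\begin{fact}[\citealp{CGL14}]\label{f:cgl}
For every $n\ge2$, there is a universally truthful digital-goods auction for $n$ bidders whose expected revenue at every profile $w$ is at least $F(w)/\lambda_n$.
\end{fact}

\begin{fact}[\citealp{GHKS04}]\label{f:er}
If $X_1,\dots,X_n$ are independent and $\Pr(X_i>s)=1/s$ for $s\ge1$, then $\E F(X_1,\dots,X_n)=n\lambda_n$.
\end{fact}

\begin{fact}[\citealp{Mye81}]\label{f:mye}
If a mechanism is truthful in expectation, then $x_i$ is nondecreasing in $v_i$, and for $0\le r\le v_i$,
\[
t_i(v)\le v_ix_i(v)-\int_r^{v_i}x_i(s,v_{-i})\,ds.
\]
\end{fact}

\begin{fact}[\citealp{MS01,FGHK02}]\label{f:extract}
Given a target $T>0$, find the largest $k$ such that $k$ bidders bid at least $T/k$, and sell to them at price $T/k$. Sell nothing if there is no such $k$. This deterministic digital-goods auction is truthful, and its revenue is $T$ whenever $F(w)\ge T$.
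\end{fact}

\section{Main Result}\label{s:main}

I describe the mechanism in Section~\ref{s:mech} and the prior in Section~\ref{s:prior}. The theorem and its proof follow.

\subsection{Gated Auction}\label{s:mech}

The construction takes, for each market $j$, a universally truthful digital-goods auction $\mathcal A_j$ and a \textit{revenue floor} $f_j$. A revenue floor is a real-valued function of $v^j$ that is nondecreasing in each coordinate and is at most the expected revenue of $\mathcal A_j$ at every $v^j$. Fix an order on the subsets of markets. At bids $v$, the gated auction proceeds as follows.

\medskip\noindent
\textbf{Step 1: Gate.} Open the first set $S(v)$ that maximizes $\sum_{j\in S}f_j(v^j)-c(S)$.

\smallskip\noindent
\textbf{Step 2: Local auctions.} In each open market $j$, run $\mathcal A_j$ on the bids $v^j$ and serve its winners. Let $p_i$ be the price that $\mathcal A_j$ would charge winner $i$.

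\smallskip\noindent
\textbf{Step 3: Payments.} Charge winner $i$ in market $j$ the price $\max\{p_i,\theta_i\}$, where
\[
\theta_i=\inf\{s\ge0: j\in S(s,v_{-i})\}.
\]
All other bidders pay nothing.

\medskip
Let $\mathcal M^*$ be the gated auction in which $\mathcal A_j$ is the auction of Fact~\ref{f:cgl} and $f_j=F/\lambda_{n_j}$. This is a revenue floor because every order statistic is nondecreasing in every value. Note that $\mathcal M^*$ does not depend on the margin.

\subsection{Hard Problem and Distribution}\label{s:prior}

Fix a margin $\mu>1$ and a number $a\in(1,\lambda)$.

\medskip\noindent
\textbf{Values.} Each of the $m$ markets has $n$ bidders. All values are independent. Each has density $1/s^2$ on $[1,H)$ and an atom of mass $1/H$ at $H$. Put $\ell=\E F(v^j)/n$. By Fact~\ref{f:er} and monotone convergence, $\ell\to\lambda_n$ as $H\to\infty$. I can therefore fix $n$ and $H$, independently of $m$, so that $\ell>a$.

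\smallskip\noindent
\textbf{Cost.} Every nonempty set of markets costs $C=nma/\mu$. This is a multicast tree with one costly edge leaving the root and free edges elsewhere.

\subsection{Formal Statement: Theorem \ref{t:main}}

\begin{theorem}\label{t:main}
The mechanism $\mathcal M^*$ is universally truthful. For every problem and every profile $v$, its expected profit is at least
\begin{equation}\label{e:guarantee}
\max_S\Big\{\sum_{j\in S}\frac{F(v^j)}{\lambda_{n_j}}-c(S)\Big\}.
\end{equation}
For every $\mu>1$,
\[
g(\mu)=\lim_{m\to\infty}g_m(\mu)=\frac{(\mu-\lambda)^+}{\lambda(\mu-1)},
\]
and $\mathcal M^*$ secures this share at margin $\mu$ in every problem.
\end{theorem}

\subsection{Proof of Theorem \ref{t:main}}

\subsubsection{Lower Bound on Profit for the Gated Auction}

\begin{proposition}\label{p:gate}
Every gated auction is universally truthful. Its expected profit at $v$ is at least $\max_S\{\sum_{j\in S}f_j(v^j)-c(S)\}$, which is nonnegative.
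\end{proposition}

\begin{proof}
Fix the coins of all local auctions, a bidder $i$ in market $j$, and the other bids. Let $U$ be the set of bids of $i$ at which market $j$ opens. Let $U'$ be the set of bids at which he wins in $\mathcal A_j$. The set $U'$ is upward closed, and his price in $\mathcal A_j$ is $p_i=\inf U'$.

The set $U$ is also upward closed. Suppose that $j\in S(v)$ and that $i$ raises his bid. Then $f_j$ rises by some $\Delta\ge0$ and the other floors do not change. If $\Delta=0$, Step~1 is unaffected. If $\Delta>0$, every set containing $j$ gains $\Delta$ and no other set gains anything. The set $S(v)$ is then strictly better than every set that omits $j$, so market $j$ still opens.

Bidder $i$ wins exactly on $U\cap U'$. This set is upward closed, and its infimum is $\max\{\theta_i,p_i\}$, which is his payment. Thus the mechanism is truthful for each outcome of the coins.

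Now fix $v$. In an open market the winners are those of $\mathcal A_j$, and each pays at least his price in $\mathcal A_j$. The set $S(v)$ does not depend on the coins. Expected revenue is therefore at least $\sum_{j\in S(v)}f_j(v^j)$. Subtracting $c(S(v))$ gives the stated maximum, and the empty set shows that it is nonnegative.
\end{proof}

Proposition~\ref{p:gate} gives \eqref{e:guarantee}. Suppose that $v$ has margin at least $\mu$, as witnessed by $S$, and write $R=\sum_{j\in S}F(v^j)$. Then $\OPT(v)=R-c(S)$, and $\mathcal M^*$ earns at least $R/\lambda-c(S)$. Moreover,
\[
\frac R\lambda-c(S)-\frac{\mu-\lambda}{\lambda(\mu-1)}\big(R-c(S)\big)
=\frac{\lambda-1}{\lambda(\mu-1)}\big(R-\mu\,c(S)\big)\ge0.
\]
Since its expected profit is also nonnegative, $\mathcal M^*$ secures the share in the theorem. Hence
\begin{equation}\label{e:lower}
g_m(\mu)\ge\frac{(\mu-\lambda)^+}{\lambda(\mu-1)}\qquad\text{for every }m.
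\end{equation}

\subsubsection{Upper Bound on Profit for the Hard Problem}

In the problem of Section~\ref{s:prior}, define
\[
Y=\frac1{nm}\sum_iH\,\ind\{v_i=H\},
\qquad
\eta_m=\exp\Big(-\frac{2m(\ell-a)^2}{H^2}\Big).
\]
The variable $Y$ is the average of $nm$ independent variables with values in $[0,H]$ and mean $1$.

\begin{proposition}\label{p:hard}
If a mechanism that is truthful in expectation secures the share $\alpha$ at margin $\mu$ in this problem, then
\begin{equation}\label{e:hard}
\alpha\,a\Big(1-\frac1\mu\Big)(1-\eta_m)\ \le\ \E\Big(Y-\frac a\mu\Big)^++\frac a\mu\,\eta_m.
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi(v)$ be the expected profit at $v$, and let $q(v)$ be the probability that some market opens. Then $\pi=\sum_it_i-Cq$, and $x_i\le q$ for every $i$.

I first bound $\E\pi$ from above. Fix $i$ and $v_{-i}$, and write $x(s)=x_i(s,v_{-i})$. Apply Fact~\ref{f:mye} with $r=1$ and average over $v_i$. Since $\Pr(v_i\ge s)=1/s$ on $[1,H]$,
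\[
\E_{v_i}t_i\le\Big(\int_1^H\frac{x(s)}s\,ds+x(H)\Big)-\int_1^H\frac{x(s)}s\,ds
=\E_{v_i}\big[H\,\ind\{v_i=H\}\,x_i\big].
\]
Averaging over $v_{-i}$, summing over $i$, and using $x_i\le q\le1$ gives
\begin{equation}\label{e:virtual}
\E\pi\le\E\big[(nmY-C)\,q\big]\le nm\,\E(Y-a/\mu)^+.
\end{equation}

Next I bound $\E\pi$ from below. Let $G$ be the event $\sum_jF(v^j)\ge nma$. The variables $F(v^j)$ are independent, lie in $[0,nH]$, and have mean $n\ell$. Hoeffding's inequality gives $\Pr(G)\ge1-\eta_m$. On $G$, the total benchmark revenue is at least $\mu C$. Opening all markets then attains $\OPT(v)$, the profile has margin at least $\mu$, and $\OPT(v)\ge nma(1-1/\mu)$. Outside $G$, $\pi\ge-C$ because payments are nonnegative. Therefore
\[
\E\pi\ge\alpha\,nma(1-1/\mu)(1-\eta_m)-C\eta_m.
\]
Combining this with \eqref{e:virtual} and dividing by $nm$ proves \eqref{e:hard}.
\end{proof}

The variance of $Y$ is at most $H/(nm)$, so
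\[
\E(Y-a/\mu)^+\le(1-a/\mu)^++\sqrt{H/(nm)}.
\]
Let $m\to\infty$ in \eqref{e:hard}, with $a$, $n$ and $H$ fixed. This gives
\[
\limsup_{m\to\infty}g_m(\mu)\le\frac{(1-a/\mu)^+}{a(1-1/\mu)}=\frac{(\mu-a)^+}{a(\mu-1)}.
\]
Letting $a$ increase to $\lambda$ and using \eqref{e:lower} completes the proof of Theorem~\ref{t:main}. \qed

\begin{remark}
If every market has at most $n$ bidders, the same proof applies with $\lambda_n$ in place of $\lambda$. The critical margin is then $2$ for $n=2$ and $13/6$ for $n=3$.
\end{remark}

\section{Special Cases}\label{s:special}

Below the critical margin, the best share depends on the number of markets. Section~\ref{s:many} fixes the margin and lets $m$ grow. Section~\ref{s:few} fixes $m$ and lets the margin approach $1$.

Both cases use a second kind of gated auction. Given targets $T_1,\dots,T_m\ge0$, let $\mathcal A_j$ be the auction of Fact~\ref{f:extract} with target $T_j$, or the auction that sells nothing if $T_j=0$. The function $f_j=T_j\ind\{F(v^j)\ge T_j\}$ is a revenue floor. Call the resulting gated auction a \textit{target mechanism}. By Proposition~\ref{p:gate}, its profit is nonnegative, and for every set $S$,
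\begin{equation}\label{e:target}
\text{profit}\ \ge\ \sum_{j\in S}T_j-c(S)
\qquad\text{if }F(v^j)\ge T_j\text{ for all }j\in S.
\end{equation}
Large margins are handled by $\mathcal M^*$. If $S$ attains $\OPT(v)$ and $R=\sum_{j\in S}F(v^j)\ge5c(S)$, then $\lambda<5/2$ implies that $\mathcal M^*$ earns at least
\begin{equation}\label{e:five}
R/\lambda-c(S)\ge R/5\ge\OPT(v)/5.
\end{equation}

\subsection{Many Markets: $1<\mu<\lambda$}\label{s:many}

\begin{theorem}\label{t:many}
For each $\mu\in(1,\lambda)$ there are constants $\kappa_1,\kappa_2>0$ such that, for all sufficiently large $m$,
\[
e^{-\kappa_1m}\le g_m(\mu)\le e^{-\kappa_2m}.
\]
\end{theorem}

The first inequality rests on a lottery that guesses how the cost should be divided among the markets.

\begin{proposition}\label{p:guess}
For $m\ge2$ and $0<\varepsilon<4$, we have $g_m(1+\varepsilon)\ge\frac1{25}(\varepsilon/110)^{m-1}$.
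\end{proposition}

\begin{proof}
Form a list consisting of $\mathcal M^*$ and the following target mechanisms. Choose a set $S$ with $0<c(S)<\infty$, an integer $l\ge0$ with $2^l<4/\varepsilon$, and nonnegative integers $(k_j)_{j\in S}$ with sum $K=m(2^l+1)$. Put $u=c(S)/(m2^l)$. Set $T_j=k_ju$ for $j\in S$ and $T_j=0$ otherwise.

For given $S$ and $l$, the number of integer vectors is at most
\[
\binom{K+m-1}{m-1}\le\Big(\frac{e(K+m-1)}{m-1}\Big)^{m-1}\le(5e\,2^l)^{m-1},
\]
because $(K+m-1)/(m-1)\le2^{l+1}+3\le5\cdot2^l$. Summing this geometric sequence over $l$ gives at most $2(20e/\varepsilon)^{m-1}$. There are at most $2^m$ sets $S$, and $40e<110$. The list therefore has at most $1+4(110/\varepsilon)^{m-1}\le5(110/\varepsilon)^{m-1}$ members.

Run a uniformly random member of the list. All members have nonnegative expected profit. It thus suffices to show that, at each profile with margin at least $1+\varepsilon$, some member earns $\OPT(v)/5$.

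Let $S$ witness the margin, and write $R=\sum_{j\in S}F(v^j)$. If $R\ge5c(S)$, use \eqref{e:five}. Otherwise $0<c(S)<\infty$ and $z=R/c(S)-1$ lies in $[\varepsilon,4)$. Choose $l\ge0$ with $2^{1-l}\le z<2^{2-l}$. Then $2^l<4/\varepsilon$, and
\[
\sum_{j\in S}\Big\lfloor\frac{F(v^j)}u\Big\rfloor\ge\frac Ru-m\ge m2^l(1+2^{1-l})-m=K.
\]
Hence some listed vector has $T_j\le F(v^j)$ for all $j\in S$. By \eqref{e:target}, its mechanism earns at least
\[
Ku-c(S)=2^{-l}c(S)>z\,c(S)/4=\OPT(v)/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:many}]
The first inequality follows from Proposition~\ref{p:guess} with $\varepsilon=\mu-1$. For the second, choose $a\in(\mu,\lambda)$ in Section~\ref{s:prior}. Then $a/\mu>1=\E Y$, and Hoeffding's inequality gives
\[
\E(Y-a/\mu)^+\le H\Pr(Y>a/\mu)\le H\exp\Big(-\frac{2nm(a/\mu-1)^2}{H^2}\Big).
\]
Both terms on the right of \eqref{e:hard} are exponentially small in $m$, while the coefficient of $\alpha$ converges to a positive constant.
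\end{proof}

\subsection{Few Markets: $\mu\to1$}\label{s:few}

\begin{theorem}\label{t:few}
As $\varepsilon\to0$,
\[
g_1(1+\varepsilon)=\frac{1+o(1)}{\ln(1/\varepsilon)},
\qquad
g_m(1+\varepsilon)=\Theta(\varepsilon^{m-1})\quad\text{for each fixed }m\ge2.
\]
\end{theorem}

The impossibility part uses two bidders with equal values in each market. The seller would like to charge each of them the other's bid. At a thin margin, however, she cannot afford to pay the cost and then exclude a bidder. Every bidder's winning probability must nearly equal the probability of opening, and this forces her to leave information rents.

\begin{proposition}\label{p:thin}
Let $m\ge1$ and $0<m\varepsilon<h\le1/8$. Then
\[
g_m(1+\varepsilon)\int_{m\varepsilon}^h z^{-m}\,dz\ \le\ h^{1-m}e^{(8m+2)h}.
\]
\end{proposition}

\begin{proof}
Give each market two bidders, and let every nonempty set of markets cost $2m$. Take a mechanism that is truthful in expectation and secures $\alpha\ge0$ at margin $1+\varepsilon$. Let $q$ be the probability that some market opens. For $z\in[m\varepsilon,h]$, define
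\[
D_z=\Big\{y\in\mathbb R^m:\ y_j\ge\tfrac12\text{ for all }j,\ \ \sum_jy_j=m+z\Big\}.
\]
Identify $y$ with the profile at which both bidders in market $j$ bid $y_j$. Each $y\in D_z$ has margin at least $1+\varepsilon$, and $\OPT(y)=2z$.

\medskip\noindent
\textit{Step 1: Few bidders can be excluded.} Let $b$ be any profile with margin at least $1+\varepsilon$, all bids at least $1/2$, and $\sum_ib_i\le2m+2z$. Expected profit at $b$ is nonnegative and $t_i(b)\le b_ix_i(b)$. Therefore
\[
0\le\sum_ib_ix_i(b)-2m\,q(b)\le2z\,q(b)-\sum_ib_i\big(q(b)-x_i(b)\big).
\]
Every term of the last sum is nonnegative, and $b_i\ge1/2$. It follows that
\begin{equation}\label{e:few}
x_i(b)\ge(1-4z)\,q(b)\qquad\text{for all }i.
\end{equation}

\noindent
\textit{Step 2: Information rents.} Fix $y\in D_z$ and a market $j$ with bidders $i$ and $i'$. For $s\in[m\varepsilon,z]$, let $y^{j,s}$ be obtained from $y$ by lowering $y_j$ by $z-s$. Suppose that $y^{j,s}\in D_s$. Let $b$ be the profile at which only bidder $i$ lowers his bid by this amount. Each market has the same benchmark revenue at $b$ as at $y^{j,s}$, so \eqref{e:few} applies to both profiles. They differ only in that $i'$ bids weakly more at $b$. By \eqref{e:few} and the monotonicity of $x_{i'}$,
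\begin{align*}
x_i(b)&\ge(1-4z)\,q(b)\ge(1-4z)\,x_{i'}(b)\ge(1-4z)\,x_{i'}(y^{j,s})\\
&\ge(1-4z)^2q(y^{j,s})\ge(1-8z)\,q(y^{j,s}).
\end{align*}
Insert this bound in Fact~\ref{f:mye} for each of the $2m$ bidders, and use $x_i(y)\le q(y)$. Expected profit at $y$ is at least $2\alpha z$, so after dividing by $2$,
\begin{equation}\label{e:point}
\alpha z\le z\,q(y)-(1-8z)\sum_{j=1}^m\int_{m\varepsilon}^z q(y^{j,s})\,\ind\{y^{j,s}\in D_s\}\,ds.
\end{equation}

\noindent
\textit{Step 3: Integration.} Give $D_z$ the Lebesgue measure of its first $m-1$ coordinates, or unit mass if $m=1$. Its total measure is $A(z)=(m/2+z)^{m-1}/(m-1)!$. Put
\[
Q(z)=\int_{D_z}q,\qquad Z(z)=\int_{m\varepsilon}^zQ(s)\,ds.
\]
For fixed $j$ and $s$, the map $y\mapsto y^{j,s}$ is a translation. It carries $\{y\in D_z:y^{j,s}\in D_s\}$ onto $D_s$ and preserves measure. Integrating \eqref{e:point} over $D_z$ therefore gives
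\[
\alpha zA(z)\le zQ(z)-m(1-8z)Z(z).
\]
Let $W(z)=z^{-m}e^{8mz}$, so that $W'=-m(1-8z)W/z$. The function $WZ$ is absolutely continuous, and almost everywhere
\[
(WZ)'(z)\ge\alpha A(z)W(z)\ge\alpha A(0)z^{-m}.
\]
We have $Z(m\varepsilon)=0$, and $q\le1$ gives $Z(h)\le hA(h)$. Thus
\[
\alpha A(0)\int_{m\varepsilon}^hz^{-m}\,dz\le h^{1-m}e^{8mh}A(h).
\]
Finally, $A(h)/A(0)=(1+2h/m)^{m-1}\le e^{2h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:few}]
Let $m\ge2$. With $h=1/8$, the integral in Proposition~\ref{p:thin} is of order $\varepsilon^{1-m}$. Hence $g_m(1+\varepsilon)=O(\varepsilon^{m-1})$, and Proposition~\ref{p:guess} gives the matching bound.

Let $m=1$. For small $\varepsilon$, Proposition~\ref{p:thin} with $h=1/\ln(1/\varepsilon)$ gives
\[
g_1(1+\varepsilon)\le\frac{e^{10h}}{\ln(h/\varepsilon)}=\frac{1+o(1)}{\ln(1/\varepsilon)}.
\]
For the converse, let $C$ be the cost of the market and put $\kappa=1/(6+\ln(4/\varepsilon))$. If $C\in\{0,\infty\}$, then $\mathcal M^*$ secures $1/5>\kappa$ by \eqref{e:five}. Otherwise, run $\mathcal M^*$ with probability $5\kappa$. With the remaining probability, run the target mechanism with target $(1+s)C$, placing mass $\kappa$ on $s=\varepsilon$ and density $\kappa/s$ on $(\varepsilon,4]$. These probabilities sum to one.

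Consider a profile with margin at least $1+\varepsilon$. If $\OPT(v)=0$, there is nothing to prove. Otherwise $F(v^1)=(1+z)C$ with $z\ge\varepsilon$. If $z\ge4$, then \eqref{e:five} gives expected profit at least $\kappa\,\OPT(v)$. If $z<4$, then \eqref{e:target} gives at least
\[
\kappa\varepsilon C+\int_\varepsilon^z sC\,\frac\kappa s\,ds=\kappa zC=\kappa\,\OPT(v).
\]
So $g_1(1+\varepsilon)\ge\kappa$, as required.
\end{proof}

\section{Discussion}\label{s:discussion}

\subsection{Deficits}\label{s:deficit}

Under $\mathcal M^*$, no bidder ever pays more than his value for what he receives, and the seller bears the risk from the coins. That risk can instead be moved to the bidders. Keep the allocation rule and charge each bidder his expected payment $t_i(v)$. The resulting mechanism is truthful in expectation. Since $S(v)$ is deterministic, its profit is at least \eqref{e:guarantee} with certainty, and it never runs a deficit. Participation is then voluntary only in expectation. I do not determine the critical margin when both voluntary participation and no deficit are required for every coin outcome. It is at least $\lambda$ by Theorem~\ref{t:main} and at most $4$ by \citet{FGHK02}.

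\subsection{Computation}

The gate maximizes a sum of market weights minus $c(S)$. Solving this problem with market $j$ forced open and forced closed gives the critical weight for $j$, and hence the thresholds $\theta_i$ in that market. For a multicast tree, these problems are solved by dynamic programming from the leaves. I make no running-time claim for the auction of Fact~\ref{f:cgl}. Proposition~\ref{p:gate} accepts any local auction, so the explicit auction of \citet{HM05} can be used in its place. It gives \eqref{e:guarantee} with $3.25$ in place of $\lambda_{n_j}$.

\subsection{Other Benchmarks}

The proof of Theorem~\ref{t:main} uses only that $F$ is nonnegative, continuous, nondecreasing and at most the sum of the values, together with Facts~\ref{f:cgl} and~\ref{f:er}. \citet{CGL14} prove the analogues of both facts for the best multi-unit Vickrey revenue $\max_{1\le k<n}k\,v_{(k+1)}$, with constants that increase to $e-1$. Theorem~\ref{t:main} therefore also holds for that benchmark, and its critical margin is $e-1$.

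\section{Concluding Remarks}\label{s:conclusion}

In the worst case, a seller without a prior collects a fraction $1/\lambda$ of the benchmark revenue and pays the full cost. This determines the best profit share at every margin, and cancellable auctions are not needed to attain it. Besides the question in Section~\ref{s:deficit}, two problems remain open. One is the rate at which $g_m(\lambda)$ tends to zero at the critical margin itself. The other concerns costs that depend on how many units are sold in each market. A winner's bid can then change the size of the local auction in which he takes part, and the two-threshold argument no longer applies.

\end{document}
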